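\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,titlesec}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\newtheoremstyle{plainupright}{7pt}{7pt}{\normalfont}{}{\bfseries}{.}{.5em}{}
\theoremstyle{plainupright}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\Gamma}
\newcommand{\clG}{\overline{\Gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\mm}{\mathbf m}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
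\newcommand{\dv}{\operatorname{div}}
\title{A Liouville Theorem\\
for the Real $(n-1)$-Hessian Equation\\
without a Lower Growth Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\setlength{\parskip}{2pt}

\begin{abstract}
We prove that an admissible solution of $\sigma_{n-1}(D^2u)=1$ in $\R^n$ with $u(x)\le b|x|^2+B$ is a quadratic polynomial. No lower bound, convexity, or semiconvexity is assumed, so saddle-shaped solutions are included. The theorem follows from a scale-invariant interior $C^2$ estimate.

\smallskip We also prove, with no growth condition, that every entire viscosity solution is smooth, although singular local solutions exist when $n\ge4$. The underlying theorem on subsolutions is false for $\sigma_k$ whenever $(k-2)(n-k-1)>2$.
\end{abstract}

\section{Introduction}

This paper concerns entire solutions of the real $k$-Hessian equation
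\begin{equation}\label{eq:pde}
\sigma_k(D^2u)=1\qquad\text{in }\R^n,
\end{equation}
where $\sigma_j(H)$ is the $j$-th elementary symmetric function of the eigenvalues of $H$ and $\sigma_0=1$. The equation is elliptic in the cone
\[
\G_k=\{H=H^T:\ \sigma_j(H)>0\text{ for }1\le j\le k\}.
\]
A smooth function is called admissible if its Hessian takes values in $\G_k$.

Every admissible quadratic solution satisfies the upper bound
\begin{equation}\label{eq:upper}
u(x)\le b|x|^2+B\qquad\text{for some constants }b>0\text{ and }B\ge0.
\end{equation}
When $k<n$, such a solution may be a saddle. Hence \eqref{eq:upper} yields no bounded sublevel set on which a Pogorelov estimate could be applied.

\subsection{Earlier rigidity theorems and estimates}

For $k=n$, admissible entire solutions are quadratic by the theorem of J\"orgens, Calabi, and Pogorelov. For $k<n$ a hypothesis is needed, as the examples of Warren show \cite{War}.

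One line of work assumes the lower bound $u\ge b|x|^2-B$ with $b>0$. Bao, Chen, Guan, and Ji treated convex solutions \cite{BCGJ}, and Li, Ren, and Wang treated $(k+1)$-admissible ones \cite{LRW}. Wang and Bao replaced these conditions by \eqref{eq:upper} \cite{WB}. Bin Wang showed that the lower bound alone suffices when $2k>n$ \cite{BW}, and Hu and Jiao proved this for all $k$ \cite{HJ}.

A second line assumes a lower bound for the Hessian. Zhou and Zhu proved that convex entire solutions are quadratic \cite{ZZ}. Chang and Yuan proposed that semiconvexity should suffice \cite{CY}. Shankar and Yuan confirmed this for $k=2$ \cite{SY}; see \cite{QYZZ} for the quotients $\sigma_k/\sigma_l$ with $k-l\le2$.

For $k=2$, rigidity under quadratic growth follows from the interior Hessian estimate. This was proved by Warren and Yuan for $n=3$ \cite{WY} and by Li and Wu in all dimensions \cite{LW}.

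For $k\ge3$ that estimate is false, by the examples of Pogorelov and Urbas \cite{Urb}. Lyu \cite{Lyu} and Jin, Liu, and Zhang \cite{JLZ} obtain regularity under additional Sobolev or H\"older assumptions, which do not follow from \eqref{eq:upper}.

To our knowledge, for no pair with $3\le k\le n-1$ has it been decided whether quadratic growth alone implies rigidity. We decide this for $k=n-1$ in every dimension. We do not settle the range $3\le k\le n-2$, nor the semiconvex conjecture of Chang and Yuan.

\subsection{The main results}

Except in Remark~\ref{rem:other-k}, we take $k=n-1$ from now on. The first three theorems below are new for $n\ge4$.

\begin{theorem}[Liouville theorem]\label{thm:main}
Let $n\ge3$, and let $u\in C^\infty(\R^n)$ be an admissible solution of $\sigma_{n-1}(D^2u)=1$ satisfying \eqref{eq:upper}. Then $u$ is a quadratic polynomial.
\end{theorem}

The upper bound also gives a local estimate, provided its constant term is small.

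\begin{theorem}[Interior $C^2$ estimate]\label{thm:interior}
Let $n\ge3$ and $b>0$. There are constants $\rho\in(0,1)$ and $C>0$, depending only on $n$ and $b$, such that the following holds.

Let $u\in C^\infty(B_R)$ be an admissible solution of $\sigma_{n-1}(D^2u)=1$ with
\begin{equation}\label{eq:local-growth}
u(0)=0,\qquad u(x)\le b|x|^2+B\quad(x\in B_R),\qquad 0\le B\le\rho^2R^2.
\end{equation}
Then
\begin{equation}\label{eq:interior}
\sup_{B_{\rho R}}\left(\frac{|u|}{R^2}+\frac{|Du|}{R}+|D^2u|\right)\le C.
\end{equation}
\end{theorem}

For viscosity solutions, regularity requires no growth condition at all.

\begin{theorem}[Entire viscosity solutions]\label{thm:viscosity}
Let $n\ge3$. Every continuous admissible viscosity solution of $\sigma_{n-1}(D^2u)=1$ in $\R^n$ is smooth. If it satisfies \eqref{eq:upper}, it is a quadratic polynomial.
\end{theorem}

These results come from a theorem on subsolutions. By a \emph{subsolution} we mean a locally Lipschitz function whose mollifications $u_\delta$ satisfy $D^2u_\delta\in\G_k$ and $\sigma_k(D^2u_\delta)\ge1$.

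A \emph{barrier} for $u$ at $x_0$ is an admissible function $W\in C^\infty(\overline{B_R}(x_0))$, for some $R>0$, such that
\begin{equation}\label{eq:barrier}
W(x_0)>u(x_0),\qquad W<u\quad\text{on }\partial B_R(x_0).
\end{equation}
Its existence is the form of strict $k$-convexity used in \cite{CW,Moo,Lyu}.

\begin{theorem}[Existence of barriers]\label{thm:barrier}
Let $n\ge3$ and $k=n-1$. Every subsolution on $\R^n$ has a barrier at every point.
\end{theorem}

\begin{remark}[Pogorelov's example]
For $n\ge4$, Pogorelov's example is a bounded singular solution in a ball; see \cite[Remark 1.5]{HJ}. Its smooth approximations show that the restriction on $B$ in \eqref{eq:local-growth} cannot be dropped. By Theorem~\ref{thm:viscosity}, no entire solution has such a singularity.
\end{remark}

\begin{remark}[Other values of $k$]\label{rem:other-k}
Theorem~\ref{thm:barrier} is false whenever $(k-2)(n-k-1)>2$. Write $x=(y,z)\in\R^m\times\R^N$, where $m=k-1$ and $N=n-k+1$, and put
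\[
\beta=\frac2k,\qquad\gamma=2-\beta,\qquad w=|y|^\gamma|z|^\beta,\qquad
\lambda=\frac{\gamma w}{|y|^2},\qquad\mu=\frac{\beta w}{|z|^2}.
\]
Then $D^2w=\operatorname{diag}(\lambda I_m,\mu I_N)-\zeta\otimes\zeta$ with $\zeta=(\sqrt{\beta\lambda}\,y/|y|,\,-\sqrt{\gamma\mu}\,z/|z|)$. Hence
\[
\sigma_j(D^2w)=\sum_i\binom mi\binom N{j-i}\lambda^i\mu^{j-i}
\left(1-\frac{\beta i}m-\frac{\gamma(j-i)}N\right).
\]
As $|y|/|z|\to0$, we have $\mu/\lambda\to0$, while $\lambda^m\mu$ is constant. The leading term is positive for $j<k$. For $j=k$ it equals $\lambda^m\mu\,(N(\gamma-1)-\gamma)$, which is positive exactly when $(k-2)(N-2)>2$.

Thus $D^2w\in\G_k$ and $\sigma_k(D^2w)\ge c>0$ in a cone $0<|y|\le\eps|z|$. Where $|y|>\eps|z|$, replace $w$ by $\frac12(\lambda|y|^2+\mu|z|^2)$, with $\lambda,\mu$ frozen at their values on $|y|=\eps|z|$. The result belongs to $C^1\cap W^{2,1}_{\rm loc}$, and a multiple of it is an entire subsolution.

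This subsolution vanishes on $\{y=0\}$. Admissible functions are subharmonic on $N$-planes, so it has no barrier there. In the range $3\le k\le n-2$, Theorem~\ref{thm:barrier} can therefore hold only for $(n,k)=(5,3),(6,3),(6,4)$. We leave these three cases open.
\end{remark}

The proof of Theorem~\ref{thm:barrier} is by contradiction. If there is no barrier, then $u$ is affine on a set that reaches infinity and obeys a maximum principle. This replaces Caffarelli's localization theorem \cite{Caf}, which requires convexity. We obtain the set from a martingale, as in the stochastic approach of Gaveau and Krylov \cite{Gav,Kry}.

The set need not be flat or smooth. Nevertheless, we construct a divergence-free tensor of quadratic growth in the corresponding sublevel set. It plays the role of a minimal surface with quadratic area growth. Minimal surfaces were related to singularities of $\sigma_2$ by Mooney \cite{Moo}.

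The construction uses the identity \eqref{eq:special}, which is special to $k=n-1$. In the homogeneous case it says that the Legendre transform is harmonic, the setting of Gleason and Wolff \cite{GW}.

Finally, we apply the logarithmic cutoff argument of \cite{ChY,FCS} to the admissible distance power of Hu and Jiao \cite{HJ}. This gives the contradiction.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the known results that we use and proves a mass bound. Section~\ref{sec:affine} produces the affine contact set, and Section~\ref{sec:tensor} constructs the tensor. Section~\ref{sec:barrier} proves Theorem~\ref{thm:barrier}.

Theorems~\ref{thm:interior}, \ref{thm:main}, and~\ref{thm:viscosity} are deduced in Sections~\ref{sec:interior}, \ref{sec:liouville}, and~\ref{sec:viscosity}. Appendix~\ref{sec:algebra} proves two algebraic lemmas.

\section{Admissible functions and a mass bound}\label{sec:prelim}

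\subsection{Cones and Newton tensors}

We write $a:H=\tr(aH)$ and
\[
\G_k^*=\{a=a^T:\ a:H\ge0\text{ for all }H\in\G_k\}.
\]
Elements of $\G_k^*$ are positive semidefinite, and a nonzero element pairs positively with every $H\in\G_k$.

The restriction of $H\in\G_j$ to a hyperplane belongs to $\G_{j-1}$, where $\G_0$ consists of all symmetric matrices. Conversely, if $P\in\G_{j-1}$ on a hyperplane, then $P\oplus t\in\G_j$ for large $t$. In particular, a matrix in $\clG_{n-1}$ has nonnegative trace on every $2$-plane. If $k\ge2$ and $H\in\clG_k$, then $|H|\le\sigma_1(H)$.

The Newton tensors are defined by $T_0=I$ and $T_{i+1}=\sigma_{i+1}I-T_iH$. They satisfy $\tr T_i=(n-i)\sigma_i$ and $T_i:H=(i+1)\sigma_{i+1}$, and $T_i(D^2v)$ is divergence free. For $H\in\clG_k$ and $i<k$, we have $T_i\in\G_k^*$. Since $T_n=0$,
\begin{equation}\label{eq:special}
H\,T_{n-2}\,H=\sigma_{n-1}H-\sigma_nI.
\end{equation}

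A continuous function is $k$-convex if it is locally a uniform limit of smooth functions with Hessian in $\clG_k$. Mollification and finite maxima preserve this class.

\subsection{Known estimates}

The Dirichlet problem for $\sigma_k(D^2v)=c>0$ in a ball, with smooth boundary data, has an admissible solution that is smooth up to the boundary \cite{CNS}. We also use the following three results.

First, a smooth admissible solution of $\sigma_k(D^2v)=c>0$ in $B_r(x)$ satisfies
\begin{equation}\label{eq:gradient}
|Dv(x)|\le C(n)\,r^{-1}\operatorname*{osc}_{B_r(x)}v;
\end{equation}
see \cite[Theorem 3.1]{Tr} and \cite[Theorem 3.2]{CW}.

Second, let $u$ and $W$ be smooth and admissible on a closed ball, with $\sigma_k(D^2u)=1$ and $W<u$ on the boundary. Then
\begin{equation}\label{eq:pogorelov}
(W-u)_+^4\,|D^2u|\le C,
\end{equation}
where $C$ depends only on $n$, the ball, and the $C^1$ norms of $u$ and $W$ \cite[Theorem 4.1]{CW}.

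\begin{lemma}[The distance power {\cite[Lemma 2.1]{HJ}}]\label{lem:distance}
For $2\le k\le n$ there is $\alpha=\alpha(n,k)\in(0,1)$ with the following property. Let $\Omega$ be a bounded smooth domain whose outward second fundamental form belongs to $\G_{k-1}$. Then the mollifications of $-\dist(\cdot,\partial\Omega)^\alpha$ have Hessian in $\clG_k$ wherever they are defined in $\Omega$.
\end{lemma}

\subsection{The mass bound}

The next estimate is independent of the size of the function. It rests on Reilly's divergence formula for the curvatures of a graph \cite{Rei}; compare the integral estimates in \cite{Tr}.

\begin{lemma}\label{lem:mass}
Let $v\in C^\infty(\overline{B_{2R}})$ be $k$-convex, and let $0\le i<k$. With $\sigma_i$ and $T_i$ evaluated at $D^2v$,
\begin{equation}\label{eq:mass}
\int_{B_R}\frac{\sigma_i+T_i(Dv,Dv)}{(1+|Dv|^2)^{(i+2)/2}}\le C(n)R^{n-i},
\qquad
\int_{B_R\cap\{Dv\ne0\}}\frac{T_i(Dv,Dv)}{|Dv|^{i+2}}\le C(n)R^{n-i}.
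\end{equation}
\end{lemma}

\begin{proof}
The case $i=0$ is clear. For $i\ge1$, the recursion for $T_i$ gives
\[
\dv\frac{T_{i-1}Dv}{(1+|Dv|^2)^{i/2}}
=i\,\frac{\sigma_i+T_i(Dv,Dv)}{(1+|Dv|^2)^{(i+2)/2}}\ge0.
\]
Replace $v$ by a regularized maximum of $v$ and $\Lambda(|x|^2-2R^2)$, with $\Lambda$ large. This function is smooth and $k$-convex. It equals $v$ on $B_R$ and equals the quadratic near $\partial B_{2R}$.

On $\partial B_{2R}$ the vector field above has length at most $C(n)R^{1-i}$, for every $\Lambda$. The divergence theorem gives the first inequality. Applying it to $tv$ and letting $t\to\infty$ gives the second.
\end{proof}

\section{Affine contact in the absence of a barrier}\label{sec:affine}

We say that a closed set $Z\subset\R^n$ \emph{surrounds} $x_0$ if
\begin{equation}\label{eq:surround}
\psi(x_0)\le\max_{Z\cap\partial B_r(x_0)}\psi
\end{equation}
for every $r>0$ and every $k$-convex $\psi\in C^\infty(\overline{B_r}(x_0))$.

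\begin{proposition}\label{prop:affine}
Let $n\ge3$, and let $u$ be a subsolution on $\R^n$ with no barrier at $x_0$. Then $\{u=\ell\}$ surrounds $x_0$ for some affine function $\ell$.
\end{proposition}

We take $x_0=0$ and fix $R>1$. Let $L$ be the Lipschitz constant of $u$ on $B_{R+2}$.

\subsection{Construct a degenerate martingale}

Let $v_j$ be admissible solutions of $\sigma_k(D^2v_j)=1/j$ in $B_R$, with smooth boundary values within $1/j$ of $u$. Since $v_j-2/j$ is not a barrier, $v_j(0)\le u(0)+2/j$.

Put $a_j=T_{k-1}(D^2v_j)/\tr T_{k-1}(D^2v_j)$. Maclaurin's inequality gives $0\le a_j:D^2v_j\le Cj^{-1/k}$. Let $X^j$ be the diffusion with generator $a_j:D^2$, started at $0$ and stopped at its exit time $\tau_j$ from $B_R$. By It\^o's formula,
\[
\E\tau_j=R^2/2,\qquad\E\,u(X^j_{\tau_j})\le u(0)+o(1).
\]

The laws of $(X^j,\langle X^j\rangle,\tau_j)$ are tight. A limit gives a continuous martingale $X$ in $\overline{B_R}$, a stopping time $\tau>0$ of finite mean, and a progressively measurable process $a_t$, such that $X_0=0$ and
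\begin{equation}\label{eq:martingale}
d\langle X\rangle_t=2a_t1_{\{t<\tau\}}dt,\qquad a_t\in\G_k^*,\qquad\tr a_t=1,\qquad
|X_\tau|=R,\qquad\E\,u(X_\tau)\le u(0).
\end{equation}
Let $\mm$ be the finite measure $1_{\{t<\tau\}}\,dt\,d\mathbb P$. We denote the range of $a_t$ by $V_t$ and the orthogonal projection onto it by $\Pi_t$.

Let $\mathcal F$ be the countable family of rational translates and dilates of a standard mollifier, each of integral one and supported in $\overline{B_1}$. For $\varphi\in\mathcal F$ and $0<\delta\le1$, set
\[
\Phi(y,\delta)=\int u(y+\delta\xi)\varphi(\xi)\,d\xi,\qquad
S_t(\delta)=a_t:D_y^2\Phi(X_t,\delta)\ge0.
\]
It\^o's formula gives
\begin{equation}\label{eq:ito}
\Phi(X_t,\delta)=\Phi(0,\delta)+\int_0^tD_y\Phi(X_s,\delta)\cdot dX_s+\int_0^{t\wedge\tau}S_s(\delta)\,ds.
\end{equation}
Letting $\delta\to0$ shows that $u(X_t)$ is a submartingale. By \eqref{eq:martingale}, it is a martingale.

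Consequently $Y_t^\delta=(\Phi(X_t,\delta)-u(X_t))/\delta$ is a submartingale with $|Y^\delta|\le L$. Let $M^\delta$ be its martingale part. Taking the expectations of $Y^\delta$ and of $(Y^\delta+L)^2$, we obtain
\begin{equation}\label{eq:energy}
\int S(\delta)\,d\mm\le2L\delta,\qquad\E\bigl[(M_\tau^\delta)^2\bigr]\le4L^2.
\end{equation}

The stochastic integral in \eqref{eq:ito} equals $u(X_t)-u(0)+\delta M_t^\delta$, so it converges in $L^2$ as $\delta\to0$. By the It\^o isometry, there is a process $g_t\in V_t$, independent of $\varphi$, such that
\begin{equation}\label{eq:representation}
u(X_t)=u(0)+\int_0^tg\cdot dX,\qquad
M_t^\delta=\int_0^tG^\delta\cdot dX,\qquad
G_t^\delta=\frac{D_y\Phi(X_t,\delta)-g_t}\delta.
\end{equation}
Moreover, $a^{1/2}G^\delta$ is bounded in $L^2(\mm)$, uniformly in $\delta$ and $\varphi$.

We claim that $\det a_t=0$ $\mm$-almost everywhere. The bound $|D^2u_\delta|\le\Delta u_\delta$ shows that $D^2u$ is a Radon measure. Hence $D^2u_\delta$ converges outside a Lebesgue null set, and the limit $H$ satisfies $H\in\G_k$ and $\sigma_k(H)\ge1$.

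Krylov's estimate \cite[Chapter 2, Section 2]{Kry} states that
\[
\int(\det a_t)^{1/n}f(X_t)\,d\mm\le C\|f\|_{L^n(B_R)}\qquad(f\ge0).
\]
So $X_t$ avoids that null set almost everywhere on $\{\det a_t>0\}$. There, for the standard mollifier, $S_t(\delta)\to a_t:H(X_t)>0$. Fatou's lemma and \eqref{eq:energy} prove the claim.

\subsection{Find the tangent cones}

\begin{lemma}\label{lem:tangent}
For $\varphi\in\mathcal F$, let $\mathcal E_\varphi$ be the set where $V_t\cap\supp\varphi=\emptyset$. As $\delta\to0$, we have $\Pi G^\delta\to0$ in measure on $\mathcal E_\varphi$. Almost everywhere on $\mathcal E_\varphi$, the quantity $Y_t^\delta$ converges and $\Pi_tD_y\Phi(X_t,\delta)\to g_t$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:linear} to the Hessian of a mollification of $u$ at $X_t+\delta\xi$. Integrate against $\varphi$ and remove the mollification. Almost everywhere on $\mathcal E_\varphi$, we find
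\begin{equation}\label{eq:key}
|\Pi_tD_y\partial_\delta\Phi|\le\eps\,\partial_\delta^2\Phi+C_t\eps^{-1}S_t(\delta)
\qquad(0<\eps,\delta\le1).
\end{equation}
Here $\Phi$ is evaluated at $(X_t,\delta)$, and the finite constant $C_t$ is a Borel function of $a_t$.

Set $J_t(\delta)=\delta^{-1}\int_0^\delta S_t(r)\,dr/r$. By \eqref{eq:energy}, $\int J(\delta)\,d\mm\le2L$. In particular, $\int_0^1S_t(r)\,dr/r$ is finite almost everywhere.

Taking $\eps=1$ in \eqref{eq:key} shows that $\partial_\delta\Phi+C_t\int_0^\delta S_t$ is nondecreasing in $\delta$. Since $|\partial_\delta\Phi|\le L$, the derivative $\partial_\delta\Phi$ has a limit as $\delta\to0$. Its average $Y_t^\delta$ over $(0,\delta)$ has the same limit. Thus
\[
\theta_t(\delta):=\partial_\delta\Phi-Y_t^\delta\longrightarrow0.
\]

Now fix $\Lambda\ge1$ and let $\delta\le1/\Lambda$. Use \eqref{eq:key} at the radius $r$ with $\eps=\Lambda r$, and integrate over $0<r<\delta$. Since $\int_0^\delta r\,\partial_r^2\Phi\,dr=\delta\theta_t(\delta)$, we get
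\[
\frac1\delta\int_0^\delta|\Pi_tD_y\partial_r\Phi|\,dr\le\Lambda\theta_t(\delta)+\frac{C_t}\Lambda J_t(\delta).
\]
Hence $\Pi_tD_y\Phi$ converges as $\delta\to0$. By \eqref{eq:representation}, its limit is $g_t$, so the right-hand side also bounds $|\Pi_tG_t^\delta|$. Letting $\delta\to0$ and then $\Lambda\to\infty$ proves convergence in measure.
\end{proof}

The difference quotients $\xi\mapsto(u(X_t+\delta\xi)-u(X_t))/\delta$ are uniformly Lipschitz, and $V_t$ is a proper subspace. Applying the lemma to all $\varphi\in\mathcal F$, we see that, $\mm$-almost everywhere, they converge locally uniformly to a function $\gamma_t$. It is $k$-convex, positively homogeneous of degree one, and satisfies
\begin{equation}\label{eq:tangent}
\gamma_t(\xi+\eta)=\gamma_t(\xi)+g_t\cdot\eta\qquad(\eta\in V_t).
\end{equation}
Since $\gamma_t$ is subharmonic on every $2$-plane and affine along $V_t\ne\{0\}$, it is convex.

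\subsection{Compare the tangent cones}

Call $t$ good if $\gamma_t$ exists, with these properties, almost surely on $\{t<\tau\}$. Almost every $t$ is good. We show that for good $s<t$,
\begin{equation}\label{eq:monotone}
\gamma_s\le\gamma_t\qquad\text{almost surely on }\{t<\tau\}.
\end{equation}

By Fubini's theorem, almost every $\xi\in B_1$ satisfies $\xi\notin V_t$ $\mm$-almost everywhere. Fix such a $\xi$, and choose $\varphi_l\in\mathcal F$ whose supports shrink to $\xi$. The measure of the complement of $\mathcal E_{\varphi_l}$ tends to zero.

By Lemma~\ref{lem:tangent}, we can choose $\delta_l\to0$ so that the corresponding processes satisfy $a^{1/2}G^l\to0$ in measure. They are bounded in $L^2(\mm)$, so they tend to zero weakly. The stochastic integral is a bounded linear map, and therefore $M_t^l-M_s^l\to0$ weakly in $L^2(\mathbb P)$.

Since $Y^l$ is a submartingale, $Y_t^l-Y_s^l\ge M_t^l-M_s^l$. On $\{t<\tau\}$, the left-hand side converges boundedly to $\gamma_t(\xi)-\gamma_s(\xi)$. This limit is thus nonnegative. A countable dense set of vectors $\xi$ gives \eqref{eq:monotone}.

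Fix a good $s$, and put $p_s=\lim_{\delta\to0}Du_\delta(X_s)$ on $\{s<\tau\}$. This is a Borel function of $X_s$. It is an average of gradients of the convex homogeneous function $\gamma_s$, so $p_s\cdot\xi\le\gamma_s(\xi)$ for all $\xi$.

By \eqref{eq:tangent} and \eqref{eq:monotone}, $\Pi_tp_s=g_t$ for $\mm$-almost every $t>s$. Hence \eqref{eq:representation} gives
\begin{equation}\label{eq:affine}
u(X_t)=u(X_s)+p_s\cdot(X_t-X_s)\qquad(t\ge s)\quad\text{on }\{s<\tau\}.
\end{equation}

\subsection{Let the radius tend to infinity}

Let $L_1$ be the Lipschitz constant of $u$ on $B_1$. Choose a small good $s$ and a fixed vector $p^R$, with $|p^R|\le L_1$, such that the event
\[
\mathcal B=\{s<\tau,\ |X_s|<1/R,\ |p_s-p^R|<1/R\}
\]
has positive probability. Along a sequence $R\to\infty$, we may assume that $p^R\to p$.

Let $r$ and $\psi$ be as in \eqref{eq:surround}, with $1/R<r<R$. On $\mathcal B$, run $X$ from time $s$ until it reaches $\partial B_r$. Since $\psi(X)$ is a submartingale during this interval, \eqref{eq:affine} gives a point $y_R\in\partial B_r$ with
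\[
\psi(y_R)\ge\min_{|x|\le1/R}\psi(x),\qquad|u(y_R)-u(0)-p^R\cdot y_R|\le\frac{2L_1+r}R.
\]
Letting $R\to\infty$ proves Proposition~\ref{prop:affine} with $\ell(x)=u(0)+p\cdot x$.
\qed

\section{A divergence-free tensor of quadratic growth}\label{sec:tensor}

\begin{proposition}\label{prop:tensor}
Let $n\ge2$ and $k=n-1$. Let $w\ge0$ be a continuous $k$-convex function on $\R^n$, and suppose that $Z=\{w=0\}$ surrounds some point. Then there is a nonzero $\G_k^*$-valued Radon measure $\cT$ on $\R^n$ such that
\begin{equation}\label{eq:tensor}
\supp\cT\subset Z,\qquad\dv\cT=0,\qquad\tr\cT(B_R)\le CR^2\quad(R\ge1).
\end{equation}
\end{proposition}

If $w\equiv0$, we take the projection onto a $2$-plane, multiplied by the area measure of that plane. This covers $n=2$. Indeed, harmonic functions are then allowed in \eqref{eq:surround}, so $Z$ contains every circle about the surrounded point.

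We now argue by induction on $n\ge3$. We assume that $w\not\equiv0$ and that $Z$ surrounds the origin.

\subsection{Rescale nearly homogeneous solutions}

\begin{lemma}\label{lem:rescale}
For every integer $j\ge1$ there is an admissible function $U_j\in C^\infty(B_{8j})$ with
\begin{equation}\label{eq:U}
U_j\ge jw-1,\qquad U_j(0)\le1,\qquad\sigma_k(D^2U_j)\le1.
\end{equation}
Moreover, writing $q=DU_j$, $H=D^2U_j$, and $\Omega_j=B_j\cap\{1/j\le|q|\le j\}$, we have
\begin{equation}\label{eq:small}
\int_{\Omega_j}\left(\sum_{i=0}^{n-2}T_i(q,q)+|T_{n-2}Hq|\right)dx\le\frac1j.
\end{equation}
\end{lemma}

\begin{proof}
In this proof, $C_j$ depends only on $n,j,w$. For $0<\eps<1$, let $v$ be an admissible solution of $\sigma_k(D^2v)=\eps$ in $B_{8j}$, with smooth boundary values within $\eps$ of $w$. Comparison and \eqref{eq:surround} give
\begin{equation}\label{eq:v}
v\ge w-C_j\eps^{1/k},\qquad v(0)\le\eps.
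\end{equation}
Also $v\le C_j$, since $v$ is subharmonic. By \eqref{eq:gradient}, $|Dv|\le C_j$ on $B_{4j}$, and hence $\int_{B_{2j}}\Delta v\le C_j$.

For an integer $l\ge1$, put $q=2^lDv$ and $H=2^lD^2v$. Define
\[
\Omega^l=B_j\cap\{1/j\le|q|\le j\},\qquad e_l=\sum_{i=0}^{n-2}\int_{\Omega^l}T_i(q,q).
\]
The quotient $|q|^{-i-2}T_i(q,q)$ does not depend on $l$. Each point belongs to at most $C_j$ of the sets $\Omega^l$. The second inequality in \eqref{eq:mass} therefore gives
\begin{equation}\label{eq:summable}
\sum_le_l\le C_j.
\end{equation}

Next put $F=T_{n-2}(H)$ and $\mathcal K=\tr(HFH)\ge0$. We claim that
\begin{equation}\label{eq:logarithmic}
\int_{\Omega^l}\mathcal K\le C_jl\qquad\text{whenever }2^{nl}\eps\le1.
\end{equation}
Introduce the function $\Psi(q)=-(1+|q|^2)^{-(n-2)/2}$, whose Laplacian is $n(n-2)(1+|q|^2)^{-(n+2)/2}>0$. Each component of $q$ satisfies $F:D^2q_i=0$. Using \eqref{eq:special} and its trace, we obtain
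\[
F:D_x^2\bigl[\Psi(q)\bigr]=D^2\Psi:(HFH)
\ge\frac1n\,\mathcal K\,\Delta\Psi-C(n)\,2^{kl}\eps\,\sigma_1(H).
\]
Multiply by a cutoff supported in $B_{2j}$ and equal to one on $B_j$. Since $F$ is divergence free, two integrations by parts give
\[
\int_{\Omega^l}\mathcal K\le C_j\int_{B_{2j}}\frac{\sigma_{n-2}(H)}{(1+|q|^2)^{(n-2)/2}}+C_j2^{nl}\eps.
\]
For each integer $s\ge0$, the first inequality in \eqref{eq:mass}, applied to $2^{l-s}v$, gives
\[
2^{-s(n-2)}\int_{B_{2j}\cap\{|q|\le2^s\}}\sigma_{n-2}(H)\le C_j.
\]
Since $|q|\le C_j2^l$, at most $C_jl$ values of $s$ are needed. Summing over them proves \eqref{eq:logarithmic}.

The matrices $F$ and $H$ commute, so $|FHq|\le\mathcal K^{1/2}F(q,q)^{1/2}$. By Cauchy--Schwarz, the integral in \eqref{eq:small} for $2^lv$ is at most $e_l+C_j(le_l)^{1/2}$. By \eqref{eq:summable},
\[
\min_{j\le l\le l_1}le_l\le C_j\Bigl(\sum_{l=j}^{l_1}\frac1l\Bigr)^{-1}.
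\]
The harmonic series diverges, and $C_j$ is independent of $\eps$. We first choose $l_1$ large, then $\eps$ small in terms of $l_1$, and finally a minimizing $l$. Then $U_j=2^lv$ satisfies \eqref{eq:small}, and \eqref{eq:v} gives \eqref{eq:U}.
\end{proof}

\subsection{Obtain a nonzero limit}

Choose a ball $B_{2r}(y_0)$ on which $w$ has a positive lower bound. For $y\in B_r(y_0)$, minimize
\[
x\longmapsto U_j(x)+\tfrac12|x-y|^2
\]
over $\overline{B_j}$. By \eqref{eq:U}, the minimum is bounded independently of $j$. For large $j$, it is thus attained at an interior point outside $B_{2r}(y_0)$.

At this point $y=x+q$ and $I+H\ge0$. For a constant $C_1$ independent of $j$, the point lies in
\[
A_j=\{|x|\le C_1,\ r\le|q|\le C_1,\ U_j\le C_1\}.
\]
We have $\sigma_{n-1}(H)\le1$, and $\sigma_n(H)\le1$ by Maclaurin's inequality. Hence $\det(I+H)\le3\sum_{i\le n-2}\sigma_i(H)$. The area formula gives
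\begin{equation}\label{eq:abp}
|B_r|\le3\sum_{i=0}^{n-2}\int_{A_j}\sigma_i(H)\,dx.
\end{equation}

Fix a smooth function $0\le\chi\le1$, equal to one on $(-\infty,C_1]$ and to zero on $[C_1+1,\infty)$. By Lemma~\ref{lem:mass}, along a subsequence the limits
\[
\int\phi\,d\cT_i=\lim_{j\to\infty}\int\phi(x,DU_j)\,\chi(U_j)\,T_i(D^2U_j)\,dx,\qquad0\le i\le n-2,
\]
define $\G_k^*$-valued Radon measures on $\R^n\times(\R^n\setminus\{0\})$.

By \eqref{eq:abp}, they are not all zero. By \eqref{eq:U}, they are supported in $\{x\in Z\}$. By \eqref{eq:small} and positive semidefiniteness,
\begin{equation}\label{eq:normal}
\cT_i\,q=0.
\end{equation}

Let $\phi(x,q)$ be smooth with compact support in $\R^n\times(\R^n\setminus\{0\})$. Since $T_i$ is divergence free,
\begin{equation}\label{eq:variation}
\int\chi\,T_iD_x\phi+\int\chi\,T_iH\,D_q\phi+\int\phi\,\chi'\,T_iq=0
\end{equation}
for large $j$. The last integral tends to zero, by Cauchy--Schwarz, \eqref{eq:mass}, and \eqref{eq:small}.

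\subsection{Treat the tensor of highest order}

Suppose that $\cT_{n-2}\ne0$. Choose $0\le\beta\in C_c^\infty(0,\infty)$ such that $\beta(|q|)\cT_{n-2}\ne0$. Let $\cT$ be the projection of this measure to the $x$ variable.

Take $i=n-2$ and $\phi=\eta(x)\beta(|q|)$ in \eqref{eq:variation}. Then $D_q\phi$ is a bounded multiple of $q$, so the middle integral tends to zero by \eqref{eq:small}. Thus $\dv\cT=0$.

The first inequality in \eqref{eq:mass}, with $i=n-2$, gives $\tr\cT(B_R)\le CR^2$. This proves the proposition in this case.

\subsection{Reduce the remaining case to a hyperplane}

Suppose that $\cT_{n-2}=0$, and let $i$ be the largest index with $\cT_i\ne0$. Since $i+1<k$, the matrix $T_{i+1}$ is positive semidefinite, and
\[
|T_iH|=|\sigma_{i+1}I-T_{i+1}|\le C\tr T_{i+1}.
\]
As $\cT_{i+1}=0$, the middle integral in \eqref{eq:variation} now tends to zero for every $\phi$. Hence, for every test function $\phi(x,q)$,
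\begin{equation}\label{eq:stationary}
\int D_x^2\phi:d\cT_i=0.
\end{equation}

Choose $(x_1,q_1)\in\supp\cT_i$, and let $E=x_1+q_1^\perp$. We claim that $Z\cap E$ surrounds $x_1$ within $E$, with respect to $(k-1)$-convex functions.

Otherwise, for some $r>0$ there is a smooth $(k-1)$-convex function $\psi$ on $E\cap\overline{B_r}(x_1)$ such that
\[
\psi(x_1)>0,\qquad\psi<0\quad\text{on }Z\cap E\cap\partial B_r(x_1).
\]
Add a small multiple of $|x-x_1|^2$, extend the function constantly along $q_1$, and add a large multiple of $((x-x_1)\cdot q_1)^2$. We may then assume that $\psi$ is admissible on $\overline{B_r}(x_1)$. Put
\[
\Theta(x,q)=\psi(x)-\Lambda\bigl((x-x_1)\cdot q\bigr)^2-\Lambda|q-q_1|^2.
\]
For large $\Lambda$, the set $K=\{(x,q):x\in Z\cap\overline{B_r}(x_1),\ \Theta\ge0\}$ is a compact subset of $B_r(x_1)\times(\R^n\setminus\{0\})$. Let $\eta\ge0$ be a cutoff supported in this open set and equal to one near $K$.

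Let $\omega$ be smooth and convex, with $\omega=0$ on $(-\infty,0]$ and $\omega'>0$ on $(0,\infty)$. Apply \eqref{eq:stationary} to $\eta\,\omega(\Theta)$. Derivatives of $\eta$ do not contribute on $\supp\cT_i$. Since $D_x^2\Theta=D^2\psi-2\Lambda q\otimes q$, equation \eqref{eq:normal} gives
\[
0\ge\int\eta\,\omega'(\Theta)\,D^2\psi:d\cT_i.
\]
The right-hand side is positive, because $\Theta(x_1,q_1)>0$. This contradiction proves the claim.

The function $w|_E$ is $(k-1)$-convex, and $k-1=\dim E-1$. The induction hypothesis gives a measure $\cT$ on $E$. By the restriction property of $\G_k$, its values, extended by zero, belong to $\G_k^*$. As a measure on $\R^n$, it satisfies \eqref{eq:tensor}.
\qed

\section{Proof of the barrier theorem}\label{sec:barrier}

Suppose that the entire subsolution $u$ has no barrier at some point. Subtract the affine function given by Proposition~\ref{prop:affine}, and apply Proposition~\ref{prop:tensor} to $w=\max\{u,0\}$.

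We obtain a measure $\cT$ supported in $\{u\le0\}$. After a translation, $0\in\supp\cT$. Fix $r_0\in(0,1)$ such that $u\le1/4$ on $B_{2r_0}$.

\subsection{Record the energy inequality}

Write $\mathcal D(\zeta)=\int(D\zeta\otimes D\zeta):d\cT$. Let $\zeta$ be smooth with compact support. Suppose that $h$ is smooth and positive near $\supp\cT\cap\supp\zeta$, and that $-h$ is $k$-convex there.

Test $\dv\cT=0$ with $\zeta^2Dh/h$ and use Cauchy--Schwarz. This gives
\begin{equation}\label{eq:caccioppoli}
\int\frac{\zeta^2}h\,(-D^2h):d\cT
+\frac12\int\zeta^2\,(D\log h\otimes D\log h):d\cT\le2\mathcal D(\zeta),
\end{equation}
and both terms on the left are nonnegative.

For large $R$, choose a cutoff $\eta$ supported in $B_R$ and equal to one on $B_{\sqrt R}$, with $|D\eta|\le C/(|x|\log R)$. Summing \eqref{eq:tensor} over dyadic annuli gives
\begin{equation}\label{eq:cutoff}
\mathcal D(\eta)\le\frac C{\log R}.
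\end{equation}

\subsection{Cut off near the boundary of a sublevel set}

The mollifications of $u$ are strictly admissible, but they may be unbounded on $\supp\cT$. We use the distance power to remove the part where they are large.

For a regular value $c\in(1/2,1)$, put
\[
\Omega=\{w_\delta+\eps|x|^2<c\},\qquad d=\dist(\cdot,\partial\Omega).
\]
Since $w_\delta\ge w\ge0$, this smooth open set is bounded and contained in $\{u<1\}$. Its defining function is admissible, so its second fundamental form belongs to $\G_{k-1}$.

For small $\delta$ and $\eps$, depending on $R$, the set $\Omega$ contains $\{u\le1/4\}\cap\overline{B_{2R}}$. In particular, it contains $\supp\cT\cap\overline{B_R}$, and $d\ge r_0$ on $B_{r_0}$.

Apply Lemma~\ref{lem:distance} on each component of $\Omega$. Near $\supp\cT\cap\overline{B_R}$, we obtain a smooth function $h$ such that $-h$ is $k$-convex and
\[
\tfrac12d^\alpha\le h\le2d^\alpha.
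\]
Fix a smooth function $0\le\beta\le1$, independent of $R$, with $\beta(\log s)=0$ for $s\le r_0^\alpha/4$ and $\beta(\log s)=1$ for $s\ge r_0^\alpha/2$. Put $\zeta=\eta\,\beta(\log h)$; only its values near $\supp\cT$ matter.

By \eqref{eq:caccioppoli}, applied with the cutoff $\eta$, and by \eqref{eq:cutoff},
\begin{equation}\label{eq:zeta}
\mathcal D(\zeta)\le\frac C{\log R},\qquad\zeta=1\quad\text{on }\supp\cT\cap B_{r_0}.
\end{equation}

\subsection{Reach the contradiction}

On $\supp\cT\cap\supp\zeta$, we have $d\ge8^{-1/\alpha}r_0$. Fix $0<\rho<8^{-1/\alpha}r_0$, independently of $R$. Since $u<1$ in $\Omega$, the mollification $u_\rho$ is less than one on this set.

We may therefore use \eqref{eq:caccioppoli} a second time, with the function $2-u_\rho$ and the cutoff $\zeta$. By \eqref{eq:zeta},
\[
\int_{B_{r_0}}\frac{D^2u_\rho:d\cT}{2-u_\rho}\le\frac C{\log R}.
\]
The left-hand side does not depend on $R$. It is positive, because $D^2u_\rho\in\G_k$ and $0\in\supp\cT$. Letting $R\to\infty$ gives a contradiction and proves Theorem~\ref{thm:barrier}.
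\qed

\section{Proof of the interior estimate}\label{sec:interior}

\subsection{Obtain two-sided bounds}

Let $u$ be a smooth admissible solution in $B_{4r}$ with $u(0)=0$ and $u\le M$. We show that
\begin{equation}\label{eq:two-sided}
\sup_{B_r}\bigl(|u|+r|Du|\bigr)\le C(n)M.
\end{equation}
Since $u$ is subharmonic, its mean over $B_{3r}$ is nonnegative. Hence $\int_{B_{3r}}|u|\le CMr^n$.

Let $S$ be the maximum of $(3r-|x|)^n|u(x)|$ on $\overline{B_{3r}}$. Suppose it is attained at $x_1$, and put $d=3r-|x_1|$. Then $|u|\le2^nSd^{-n}$ on $B_{d/2}(x_1)$.

By \eqref{eq:gradient}, $|u|\ge\frac12Sd^{-n}$ on a ball $B_{cd}(x_1)$ with $c=c(n)>0$. Integration gives $S\le CMr^n$. Thus $|u|\le CM$ on $B_{2r}$, and \eqref{eq:gradient} gives \eqref{eq:two-sided}.

\subsection{Apply the barrier theorem}

We claim that there are $R_0>4$ and $C$, depending only on $n,b$, such that
\begin{equation}\label{eq:unit}
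\sup_{B_1}|D^2u|\le C
\end{equation}
for every smooth admissible solution in $B_{R_0}$ with $u(0)=0$ and $u\le b|x|^2+1$.

Otherwise there are such solutions $u_j$ in $B_j$ and points $x_j\in B_1$ with $|D^2u_j(x_j)|\ge j$. By \eqref{eq:two-sided}, a subsequence converges locally uniformly to a locally Lipschitz function $u$ on $\R^n$. We may also assume that $x_j\to x_0$.

The set $\{H\in\G_k:\sigma_k(H)\ge1\}$ is closed and convex, so $u$ is a subsolution. Theorem~\ref{thm:barrier} gives a barrier $W$ at $x_0$.

For large $j$, we have $W<u_j$ on the boundary of its ball and $(W-u_j)(x_j)\ge c>0$. The $C^1$ norms of $u_j$ on that ball are bounded. Hence \eqref{eq:pogorelov} bounds $|D^2u_j(x_j)|$, which proves the claim.

Finally, put $\rho=1/R_0$. If $u$ satisfies \eqref{eq:local-growth}, then \eqref{eq:two-sided} and \eqref{eq:unit} apply to $u(\rho Ry)/(\rho R)^2$. Scaling back gives \eqref{eq:interior}.
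\qed

\section{Proof of the Liouville theorem}\label{sec:liouville}

Subtract $u(0)$, which only changes the constant $B$. Then \eqref{eq:local-growth} holds for all large $R$, and Theorem~\ref{thm:interior} gives $|D^2u|\le C$ on $\R^n$.

By Maclaurin's inequalities, the Hessian lies in a compact subset of $\G_k$. On this set $\sigma_k^{1/k}$ is concave and uniformly elliptic. The Evans--Krylov estimate \cite[Chapter 6]{CC}, applied as in \cite[Section 5.2]{HJ}, gives $\kappa\in(0,1)$ with
\[
[D^2u]_{C^\kappa(B_R)}\le CR^{-\kappa}\qquad(R>0).
\]
Letting $R\to\infty$ shows that $D^2u$ is constant. This proves Theorem~\ref{thm:main}.
\qed

\section{Viscosity solutions}\label{sec:viscosity}

We use the usual formulation. Every $C^2$ upper test has Hessian in $\clG_k$ with $\sigma_k\ge1$. Every $C^2$ lower test with Hessian in $\clG_k$ has $\sigma_k\le1$.

\begin{proof}[Proof of Theorem~\ref{thm:viscosity}]
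On each ball, $u$ is a uniform limit of smooth admissible solutions $u_j$ of the same equation. This follows from the Dirichlet theorem and comparison; see \cite[Section 6.3]{HJ}. By \eqref{eq:gradient} and concavity, $u$ is an entire subsolution.

Fix $x_0$, and let $W$ be a barrier given by Theorem~\ref{thm:barrier}. Take the approximations $u_j$ on a larger ball. Then \eqref{eq:pogorelov} bounds $D^2u_j$ uniformly in a fixed neighborhood of $x_0$.

The Evans--Krylov and Schauder estimates give bounds of every order on a smaller neighborhood. Thus $u$ is smooth. If \eqref{eq:upper} holds, Theorem~\ref{thm:main} applies.
\end{proof}

\appendix
\titleformat{\section}{\normalfont\Large\bfseries}{Appendix~\thesection}{1em}{}
\section{Two algebraic lemmas}\label{sec:algebra}

We prove the inequality used in \eqref{eq:key}. Throughout, $k=n-1$, and $a\in\G_k^*$ is singular with $\tr a=1$. We denote its range by $V$ and the orthogonal projection onto $V$ by $\Pi$. Constants may depend on $a$.

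\begin{lemma}[A quadratic inequality]\label{lem:quadratic}
There are constants $C_0,C$ with the following property. For $H\in\clG_k$ and a unit vector $\nu\perp V$, put
\[
s=a:H,\qquad P=H|_V,\qquad z=\Pi H\nu,\qquad h=H(\nu,\nu)+C_0s.
\]
Then $h\ge s\ge0$ and $|P|^2+|z|^2\le Csh$.
\end{lemma}

\begin{proof}
Write $\dim V=j+1$. Every matrix in $\G_j$ on $V$ extends to a matrix in $\G_k$. Hence $a$ pairs positively with every such matrix, which forces $j\ge1$.

By restriction, $P\in\clG_j$, and $H$ belongs to $\clG_{j+1}$ on $V\oplus\R\nu$. In particular,
\begin{equation}\label{eq:block}
\det P+H(\nu,\nu)\sigma_j(P)-T_{j-1}(P)(z,z)\ge0.
\end{equation}
Since $a:(P-sI)=0$, the matrix $P-sI$ is not in $\G_j$. Thus $\sigma_j(P-tI)=0$ for some $t\in[0,s]$. As $s\le|P|$, it follows that
\begin{equation}\label{eq:sigma-j}
0\le\sigma_j(P)\le C|P|^{j-1}s.
\end{equation}

Consider $P_0\in\clG_j$ with $|P_0|=1$ and $a:P_0=0$. It satisfies $\sigma_j(P_0)=0$ and has a negative eigenvalue. The sum of any two of its eigenvalues is nonnegative, so the others are positive. Hence $\det P_0<0$. By \eqref{eq:special} in dimension $j+1$, the matrix $T_{j-1}(P_0)=-(\det P_0)P_0^{-2}$ is positive definite.

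By compactness, there is $c>0$ such that $s<c|P|$ implies
\[
\det P\le-c|P|^{j+1},\qquad T_{j-1}(P)\ge c|P|^{j-1}I.
\]
In that case, \eqref{eq:block} and \eqref{eq:sigma-j} give $H(\nu,\nu)>0$ and $|P|^2+|z|^2\le CsH(\nu,\nu)$.

Otherwise $|P|\le s/c$. The inequalities $\sigma_1\ge0$ and $\sigma_2\ge0$ on $V\oplus\R\nu$ give
\[
H(\nu,\nu)\ge-Cs,\qquad|z|^2\le\sigma_2(P)+H(\nu,\nu)\tr P.
\]
Since $0\le\tr P\le Cs$, the conclusion follows when $C_0$ is large.
\end{proof}

\begin{lemma}[A linear inequality]\label{lem:linear}
Let $K\subset\overline{B_1}$ be compact and disjoint from $V$. There is $C=C(a,K)$ such that
\begin{equation}\label{eq:linear}
|\Pi H\xi|\le\eps H(\xi,\xi)+C\eps^{-1}\,a:H
\qquad(H\in\clG_k,\ \xi\in K,\ 0<\eps\le1).
\end{equation}
\end{lemma}

\begin{proof}
Write $\xi=\xi'+r\nu$, where $\xi'\in V$, $\nu\perp V$ is a unit vector, and $r\ge\dist(K,V)>0$. In the notation of Lemma~\ref{lem:quadratic},
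\[
H(\xi,\xi)=P(\xi',\xi')+2r\,z\cdot\xi'+r^2(h-C_0s)
\ge r^2h-C\sqrt{sh}\ge\tfrac12r^2h-Cs.
\]
The same lemma gives
\[
|\Pi H\xi|=|P\xi'+rz|\le C\sqrt{sh}\le\tfrac12\eps r^2h+C\eps^{-1}s.
\]
Combining the two inequalities proves \eqref{eq:linear}.
\end{proof}

The best constant in \eqref{eq:linear} is a supremum over a countable dense set of triples $(H,\xi,\eps)$ with $H\in\G_k$. It is therefore a Borel function of $a$, as required in Lemma~\ref{lem:tangent}.

\end{document}
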